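\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\kb}{\bar{k}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Torelli theorems for cosphere bundles]{Torelli theorems for cosphere bundles\\ of simply connected manifolds}
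\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed simply connected manifold and $S^*M$ its cosphere bundle. We recover $M$ from the total space $S^*M$ in two senses.

(i) Over $\Qb$. The rational homotopy type of $S^*M$ determines the minimal model of $M$ over $\Qb$.

(ii) Over $\RR$ and $\QQ$. If $S^*M$ and $S^*N$ are contactomorphic, then $M$ and $N$ have the same real homotopy type. They have the same rational homotopy type unless $H^*(M;\QQ)$ lies in one explicit family of rings with two generators, attached to real quadratic fields.

The main step is to show that the class of the fibre is unique up to automorphisms of the minimal model of $S^*M$ over $\Qb$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a closed manifold of dimension $n\geq 3$ and let $\pi\colon S^*M\to M$ be its cosphere bundle, the contact boundary of $T^*M$. By Abouzaid and Kragh \cite{Ab,Kr}, the symplectic manifold $T^*M$ determines the homotopy type of $M$. Does the contact manifold $S^*M$ already determine it? A contactomorphism $S^*M\cong S^*N$ comes with no extension to the cotangent bundles, so the results on exact Lagrangians do not apply. If $\chi(M)\neq 0$, then $\pi$ has no section, and there is no evident map between $M$ and $N$ at all.

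We answer the question for the real homotopy type of simply connected manifolds, in all dimensions and for every Euler characteristic. We also answer it for the rational homotopy type, outside one family. From now on, $M$ and $N$ are closed and simply connected.

The information lost in forgetting $\pi$ is the \emph{fibre class} in $\pi_{n-1}(S^*M)\otimes\QQ$: the minimal model of $S^*M$ and the line spanned by this class together determine the minimal model of $M$. An equivalence of total spaces need not preserve that line. Our first result says that this can be corrected by an automorphism. Call a graded algebra over a field $k$ \emph{special} if over $\kb$ it becomes isomorphic to
\begin{equation}\label{special}
\kb[x]/(x^{r+1})\qquad\text{or}\qquad \kb[x,z]/(xz,\ x^r-z^s),
\end{equation}
where $r,s\geq 2$ and the generators have even degrees.

\begin{theorem}[{Theorem \ref{thm-unique}}]\label{intro-unique}
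Assume that $\chi(M)\neq 0$ and that $M$ is not a rational homology sphere. Identify the minimal models of $S^*M$ and $S^*N$ by a rational homotopy equivalence.
\begin{enumerate}
\item[(i)] Some automorphism of this model over $\Qb$ takes the fibre class of $M$ to a multiple of the fibre class of $N$.
\item[(ii)] If $H^*(M;\QQ)$ is not special, the automorphism can be chosen over $\QQ$.
\end{enumerate}
\end{theorem}

Both fibre classes lie in the rational Gottlieb group $G$ of $S^*M$ in degree $n-1$. We prove that each has an open orbit in $\PP(G)$, which forces the two orbits to coincide. For (ii) we construct a quadratic form on derivations which detects fibre classes. If its rank is one, the open orbit is an affine space and there is no obstruction to descent. If its rank is larger, a Massey product computation shows that $H^*(M;\QQ)$ is special.

\subsection*{I. Reconstruction over $\Qb$}

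The first consequence needs only the rational homotopy type of the total space.

\begin{corollary}[{Corollary \ref{cor-torelli}}]\label{intro-Qbar}
If $S^*M$ and $S^*N$ are rationally homotopy equivalent, then the minimal models of $M$ and $N$ are isomorphic over $\Qb$. They are isomorphic over $\QQ$ unless $H^*(M;\QQ)$ is special.
\end{corollary}

The exception is necessary, even over $\RR$, as the pair $S^2\times S^2$ and $\mathbb{CP}^2\#\mathbb{CP}^2$ shows (Example \ref{example}).

\subsection*{II. Contactomorphisms}

A contactomorphism also preserves integral cohomology and, for even $n$, the orientation. This settles the special cases over $\RR$ and most of them over $\QQ$. We say that $M$ is \emph{of real quadratic type} if
\[
H^*(M;\QQ)\cong\QQ[u,v]/(Q,F),
\]
where $u,v$ have the same even degree, $Q$ is an indefinite quadratic form which is irreducible over $\QQ$, and $F$ is a form of degree at least $3$.

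\begin{theorem}[{Theorem \ref{thm-contact}}]\label{intro-contact}
Suppose that $S^*M$ and $S^*N$ are contactomorphic. Then
\begin{enumerate}
\item[(i)] $M$ and $N$ have the same real homotopy type, i.e.\ their de Rham algebras are quasi-isomorphic;
\item[(ii)] $M$ and $N$ have the same rational homotopy type, unless $M$ is of real quadratic type.
\end{enumerate}
\end{theorem}

In particular, the real cohomology ring of $M$, its real homotopy Lie algebra, its signature up to sign and its formality are invariants of the contact manifold $S^*M$.

The proof uses the contact structure only through the orientation it defines. We do not prove that $M$ and $N$ are homotopy equivalent integrally when $\chi(M)\neq 0$, and we do not know whether the exception in (ii) occurs.

\subsection*{Related work}

The closest results we know are the following.
\begin{itemize}
\item \emph{Cotangent bundles.} The theorem of \cite{Ab,Kr} has a stronger conclusion than ours, but assumes a symplectomorphism of the whole cotangent bundles.
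\item \emph{Fillings.} A contactomorphism makes $T^*N$ a filling of $S^*M$. The topology of fillings has been studied for particular bases, among them surfaces \cite{LMY,SV}, odd-dimensional spheres \cite{KZ} and tori \cite{GKZ}. We are not aware of an earlier reconstruction theorem valid for all simply connected bases.
\item \emph{Rational homotopy theory.} Zhou \cite{Zh} determines when the unit tangent bundle of a formal manifold is formal. The Massey products of Proposition \ref{prop-special} are related to that result. Lemma \ref{lem-transfer} is a version for derivations of a theorem of Menichi \cite{Me} on the Euler class in the cohomology of the free loop space.
\end{itemize}
The idea of proving that two objects are isomorphic by placing them in a linear space in which both have open orbits is taken from the proof of the Mather--Yau theorem \cite{MY}.

\subsection*{Organization of the article}

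Section \ref{sec-background} lists the results that we quote. Section \ref{sec-models} describes the model of a cosphere bundle and shows that the fibre class determines the base. Section \ref{sec-orbit} proves that fibre classes have open orbits. Section \ref{sec-quadratic} studies the quadratic form. Section \ref{sec-unique} contains the proofs of Theorem \ref{intro-unique}, Corollary \ref{intro-Qbar} and Theorem \ref{intro-contact}.

\section{Background: minimal algebras and derivations}\label{sec-background}

Throughout, $k$ is a field of characteristic zero and cdga means commutative differential graded $k$-algebra. A \emph{minimal algebra} is a minimal Sullivan algebra of finite type with generators in degrees $\geq 2$. Our references are \cite{Su,FHT}.

\subsection{Minimal algebras}

A quasi-isomorphism between minimal algebras is an isomorphism. For a minimal algebra $E$, let $E_{(m)}$ be the sub-cdga generated by the elements of degree $\leq m$. The map $H^j(E_{(m)})\to H^j(E)$ is bijective for $j\leq m$ and injective for $j=m+1$. A cdga map $E_{(m)}\to C$ extends to $E$ if $H^j(C)=0$ for all $j\geq m+2$.

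If $H^*(E)$ is the quotient of a polynomial ring on even generators by a regular sequence, then $E$ is quasi-isomorphic to the Koszul complex of that sequence. Hence a minimal algebra with special cohomology is determined up to isomorphism by its cohomology ring.

For a cdga map $E\to C$, we write $\Der(E,C)$ for the complex of derivations, with differential $[d,-]$. Its cocycles are called \emph{closed} derivations. If $E$ is minimal, a quasi-isomorphism $C\to C'$ induces a quasi-isomorphism $\Der(E,C)\to\Der(E,C')$.

The next result is the vanishing of the even rational Gottlieb groups.

\begin{theorem}[{\cite{FH}, \cite[\S 29]{FHT}}]\label{FH}
Let $E$ be a minimal algebra with finite-dimensional cohomology, and let $m>0$ be even. Every closed derivation of $E$ of degree $-m$ vanishes on $E^m$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{LS}}]\label{LS}
Let $B$ be a minimal algebra whose cohomology satisfies Poincar\'e duality in dimension $n$. There is a quasi-isomorphism $\rho\colon B\to A$ to a finite-dimensional cdga $A$ with $A^0=k$ which itself satisfies Poincar\'e duality in dimension $n$.
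\end{theorem}

We also need the Hochschild--Kostant--Rosenberg theorem for a minimal algebra $B=\Lambda V$, see \cite[\S 5.4]{Lo}. It gives a quasi-isomorphism of semifree $B$-modules from the Hochschild chain complex of $B$ to $\bigoplus_p B\otimes\Lambda^p(sV)$. Applying $\Hom_B(-,A)$, we obtain an injection
\begin{equation}\label{HKR}
H^{j}(\Der(B,A))\hookrightarrow \HH^{j+1}(B,A)\cong\HH^{j+1}(A,A)=\Ext^{j+1}_{A\otimes A}(A,A)
\end{equation}
as the factor $p=1$. It is $H^*(A)$-linear up to sign. The factor $p=0$ is $H^*(A)$, and the projection to it is composition with the product $\mu\colon A\otimes A\to A$. Thus $c\circ\mu=0$ for every class $c$ in the image of \eqref{HKR}.

\subsection{Algebraic groups}

A linear algebraic group over $\kb$ is the semidirect product of its unipotent radical and a linearly reductive subgroup \cite{Mo}. Every torsor under a unipotent group over $k$ has a $k$-point \cite[III.2.1]{Se}.

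\section{Models of cosphere bundles}\label{sec-models}

In Sections \ref{sec-models}--\ref{sec-quadratic} we fix an even integer $n\geq 4$.

\begin{definition}
A \emph{presentation} of a minimal algebra $E$ is a decomposition
\[
E=B\otimes\Lambda(y),\qquad |y|=n-1,\qquad dy=e\in B^n,
\]
where $B$ is a minimal algebra such that
\begin{enumerate}
\item[(a)] $H^*(B)$ satisfies Poincar\'e duality in dimension $n$, and $[e]\neq 0$;
\item[(b)] $\chi(B)\neq 0$, and $H^j(B)\neq 0$ for some $0<j<n$.
\end{enumerate}
We call $B$ the \emph{base}, and the closed derivation $\partial_y\colon a+yb\mapsto b$ the \emph{fibre derivation}. Its restriction $E^{n-1}\to k$ is the \emph{fibre class}.
\end{definition}

Suppose that $\chi(M)\neq 0$ and that $M$ is not a rational homology sphere. The Euler class of $M$ is then non-zero and is represented by a decomposable cocycle. So the standard model of the sphere bundle $S^*M$ is minimal, and it has a presentation whose base is the minimal model of $M$. Up to a scalar, the fibre class is the functional defined by the fibre $S^{n-1}\to S^*M$.

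From now on, $E$ is a minimal algebra which admits a presentation. For any presentation, the exact sequence $0\to B\to E\xrightarrow{\partial_y}B\to 0$ gives the Gysin sequence
\begin{equation}\label{gysin}
H^j(B)\to H^j(E)\xrightarrow{\ \partial_y\ }H^{j-n+1}(B)\xrightarrow{\ e\ }H^{j+1}(B)\to H^{j+1}(E).
\end{equation}
Put
\[
H=\bigoplus_{j=2}^{n-2}H^j(E),\qquad H'=\bigoplus_{j=n+1}^{2n-3}H^j(E).
\]
Since $H^1(B)=H^{n-1}(B)=0$, the sequence shows that
\[
H^*(B)=k\oplus H\oplus k[e],\qquad H^*(E)=k\oplus H\oplus H'\oplus H^{2n-1}(E),
\]
and that $\partial_y$ induces isomorphisms $H'\to H$ and $H^{2n-1}(E)\to H^n(B)$. In particular, $H^{n-1}(E)=H^n(E)=0$.

\subsection{The Gottlieb space}

Let $\Theta$ be the space of closed derivations of $E$ of degree $1-n$. Any $\theta\in\Theta$ kills the elements of degree $\leq n-2$, and hence their products. Define
\[
\gamma_\theta=\theta|_{E^{n-1}}\colon E^{n-1}\to k,\qquad G=\{\gamma_\theta:\theta\in\Theta\}.
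\]
The space $G$ is finite-dimensional and contains all fibre classes. Its formation commutes with field extensions $K/k$, because composing a closed derivation of $E\otimes K$ with a $k$-linear map $K\to k$ gives a closed derivation of $E$.

Every cocycle $z\in E^n$ equals $dw$ for some $w$. This $w$ is unique up to a coboundary, and coboundaries are decomposable. We may therefore set
\[
\int_\theta z=\theta(w),\qquad q_\theta(a,b)=\int_\theta ab\quad\text{for $a,b\in H$ with $|a|+|b|=n$.}
\]
Then $q_\theta$ is a well-defined graded symmetric form on $H$. It depends only on $\gamma_\theta$, and does so linearly. For $\theta=\partial_y$ it is the Poincar\'e pairing of $B$, normalised so that $e$ has integral $1$.

\begin{lemma}\label{lem-base}
Two presentations of $E$ with proportional fibre classes have isomorphic bases.
\end{lemma}

\begin{proof}
Take a presentation with base $B$ and fibre class $\gamma$. As $B^1=0$, we have $B^j=E^j$ for $j\leq n-2$ and for $j=n$, while $B^{n-1}=\ker\gamma$.

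Choose a functional $I\colon E^n\to k$ which agrees with $\int_{\partial_y}$ on cocycles, and a complement $C$ to the cocycles in $\ker\gamma$. Then
\[
J=C\oplus\ker I\oplus B^{>n}
\]
is a differential ideal of $B$. It is acyclic. Indeed, $d$ maps $C$ isomorphically onto the cocycles in $\ker I$, we have $d(\ker I)=d(B^n)$ because $B^n=ke\oplus\ker I$, and $H^{>n}(B)=0$. Thus $B$ is the minimal model of $B/J$. The cdga $B/J$ is constructed from $E$ and the line $k\gamma$ alone, so it can be used for both presentations.
\end{proof}

\subsection{The automorphism group}

The algebra $E_{(2n-1)}$ is finitely generated. Hence
\[
\Gamma=\Aut(E_{(2n-1)})
\]
is a linear algebraic group over $k$, and its Lie algebra consists of the closed derivations of degree $0$.

Since $H^{\geq 2n}(E)=0$, an element of $\Gamma(K)$ extends to an endomorphism of $E\otimes K$. The extension is a quasi-isomorphism, so it is an automorphism. It follows that $\Gamma$ acts on $G$ and that $\Gamma(K)$ permutes the fibre classes of $E\otimes K$. By Lemma \ref{lem-base}, two fibre classes in the same $\Gamma(K)$-orbit in $\PP(G\otimes K)$ have isomorphic bases over $K$.

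\section{The orbit of a fibre class}\label{sec-orbit}

This is the only section in which the algebraic argument uses $\chi(B)\neq 0$.

\begin{proposition}\label{prop-open}
For every fibre class $\gamma$, the $\Gamma$-orbit of $[\gamma]$ is open in $\PP(G)$.
\end{proposition}

\begin{proof}
Let $E=B\otimes\Lambda(y)$ be a presentation with fibre class $\gamma$, and let $\theta\in\Theta$. We will construct a closed derivation $\delta$ of $E$ of degree $0$ with $\gamma\circ\delta-\gamma_\theta\in k\gamma$. This shows that the differential of the orbit map is surjective, which proves the proposition. Fix $\rho\colon B\to A$ as in Theorem \ref{LS}.

\textbf{Step 1.} We find a closed derivation $\eta$ of $B$ of degree $1-n$ which equals $\gamma_\theta$ on $B^{n-1}$.

For $a\in B$ write $\theta(a)=\eta_1(a)+y\eta_2(a)$. Then $\eta_1$ and $\eta_2$ are derivations of $B$ of degrees $1-n$ and $2-2n$, and the equation $[d,\theta]=0$ gives
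\[
[d,\eta_2]=0,\qquad [d,\eta_1]=-e\eta_2.
\]
By Theorem \ref{FH}, $\eta_2$ takes values in $B^{>0}$. As $A^{>n}=0$, the derivation $\rho\eta_1$ is closed. Hence there are a closed derivation $\eta$ of $B$ and an element $\sigma\in\Der(B,A)$ of degree $-n$ with $\rho\eta-\rho\eta_1=[d,\sigma]$.

For $a\in B^{n-1}$ we have $\sigma(a)=0$. Also $\sigma(da)=0$, since $da$ is a sum of products of elements of degree $\leq n-2$. Therefore $\eta(a)=\eta_1(a)=\gamma_\theta(a)$.

\textbf{Step 2.} By Lemma \ref{lem-transfer} below, there is a derivation $\zeta$ of $B$ of degree $0$ with
\[
d\zeta-\zeta d=e\eta .
\]
Since $\eta(e)\in B^1=0$, the element $\zeta(e)$ is a cocycle. Write $\zeta(e)=ce+db$ with $c\in k$ and $b\in B^{n-1}$. Define a derivation $\delta$ of $E$ of degree $0$ by
\[
\delta(a)=y\eta(a)-\zeta(a)\quad(a\in B),\qquad \delta(y)=-cy-b.
\]
It is closed, because
\[
d\delta(a)=e\eta(a)+y\eta(da)-\zeta(da)-e\eta(a)=\delta(da),\qquad d\delta(y)=-\zeta(e)=\delta(e).
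\]
For $a\in B^{n-1}=\ker\gamma$ we get $\gamma(\delta a)=\eta(a)=\gamma_\theta(a)$. Hence $\gamma\circ\delta-\gamma_\theta\in k\gamma$.
\end{proof}

\begin{lemma}[{cf.\ \cite{Me}}]\label{lem-transfer}
For every closed derivation $\eta$ of $B$, the derivation $e\eta$ is a coboundary in $\Der(B,B)$.
\end{lemma}

\begin{proof}
Put $\omega=\rho(e)$, which spans $A^n$. Poincar\'e duality identifies $A$ with a shift of its linear dual, as a dg $A$-module. The transpose of $\mu$ is therefore a closed map $\Delta\colon A\to A\otimes A$ of dg $A\otimes A$-modules, of degree $n$. If $a_i$ is a homogeneous basis of $A$ and $a_i^*$ is the dual basis, with $a_ia_i^*=\omega$, then up to an overall sign
\[
\Delta(1)=\sum_i(-1)^{|a_i|}a_i\otimes a_i^*.
\]
So $\mu\circ\Delta$ is multiplication by $\pm\chi(B)\omega$.

Let $c\in\Ext^*_{A\otimes A}(A,A)$ be the image of $[\rho\eta]$ under \eqref{HKR}. Since $c\circ\mu=0$, we have
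\[
\chi(B)\,\omega\cdot c=\pm\, c\circ\mu\circ\Delta=0.
\]
As $\chi(B)\neq 0$ and \eqref{HKR} is injective, $\rho(e\eta)=\omega\cdot\rho\eta$ is a coboundary in $\Der(B,A)$. The map $\Der(B,B)\to\Der(B,A)$ is a quasi-isomorphism, so $e\eta$ is a coboundary.
\end{proof}

\section{A quadratic form on derivations}\label{sec-quadratic}

We now determine which elements of $G$ are fibre classes. Let $\Omega$ be a cocycle whose class spans $H^{2n-1}(E)$. Define a quadratic form on $\Theta$ by
\[
f(\theta)=\int_\theta\theta(\Omega).
\]
It depends only on the class of $\Omega$. Indeed, for $x\in E^{2n-2}$ we have $\int_\theta\theta(dx)=-\theta^2(x)$, which vanishes by Theorem \ref{FH} applied to the closed derivation $\theta^2$. In particular, the rank of $f$ is an invariant of $E$.

Fix a presentation with base $B$ and fibre derivation $\theta_0$, and write $q_0=q_{\theta_0}$. By \eqref{gysin} we have $f(\theta_0)\neq 0$, and in this section we scale $\Omega$ so that $f(\theta_0)=1$. For $\theta\in\Theta$, define degree-preserving endomorphisms $T_\theta$ and $S_\theta$ of $H$ by
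\[
q_\theta(a,b)=q_0(a,T_\theta b),\qquad \theta(u)=S_\theta(\theta_0(u))\quad(u\in H').
\]
Both are linear in $\theta$, and both are the identity for $\theta=\theta_0$. The map $T_\theta$ is self-adjoint for $q_0$.

\begin{lemma}\label{lem-TS}
For every $\theta\in\Theta$ the following hold.
\begin{enumerate}
\item[(a)] $T_\theta S_\theta=f(\theta)\cdot\mathrm{id}$.
\item[(b)] If $f(\theta_0+t\theta)=1+\beta t+f(\theta)t^2$, then $T_\theta+S_\theta=\beta$ and $T_\theta^2-\beta T_\theta+f(\theta)=0$.
\item[(c)] $T_\theta(ab)=aT_\theta(b)$ for $a,b\in H$ with $|a|+|b|\leq n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $a\in H$ and $u\in H'$ with $|a|+|u|=2n-1$, and write $au=\langle a,u\rangle[\Omega]$. Since $\theta$ kills any representative of $a$, applying $\int_\theta\theta(-)$ gives
\[
(-1)^{|a|}q_\theta(a,\theta u)=f(\theta)\langle a,u\rangle .
\]
Comparing with the same identity for $\theta_0$, we get $q_0(a,T_\theta S_\theta\theta_0u)=f(\theta)\,q_0(a,\theta_0u)$. This proves (a).

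Part (b) follows by applying (a) to $\theta_0+t\theta$ and comparing coefficients.

For (c), take $c\in H$ of degree $n-|a|-|b|$. Then
\[
q_0(c,T_\theta(ab))=q_\theta(ca,b)=q_0(ca,T_\theta b)=q_0(c,aT_\theta b).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-fibre}
If $f(\theta)\neq 0$, then $\gamma_\theta$ is the fibre class of a presentation of $E$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-TS}(a), the form $q_\theta$ is non-degenerate and $\theta\colon H'\to H$ is bijective. In particular $\gamma_\theta\neq 0$. Choose $y\in E^{n-1}$ with $\theta(y)=1$, and put $e=dy$.

\textbf{Step 1.} The derivation $\theta^2$ vanishes on $E^j$ for all $j\leq 2n-1$. For $j=2n-2$ this is Theorem \ref{FH}, and for the other values of $j$ its target is zero. So $\theta^2=0$ on $E_{(2n-1)}$.

Let $B_1$ be the kernel of $\theta$ on $E_{(2n-1)}$. It is a sub-cdga containing $e$. The formula $x=(x-y\theta x)+y\theta x$ shows that
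\[
E_{(2n-1)}=B_1\otimes\Lambda(y),\qquad\theta=\partial_y .
\]
The element $y$ is indecomposable, so $B_1\cong E_{(2n-1)}/(y)$ is free as a graded commutative algebra. Its differential is decomposable, so $B_1$ is minimal.

\textbf{Step 2.} Consider the sequence \eqref{gysin} for $B_1\subset E_{(2n-1)}$. In degrees $\leq 2n$ the cohomology of $E_{(2n-1)}$ is that of $E$. We first obtain
\[
H^{\leq n}(B_1)=k\oplus H\oplus k[e],
\]
where the product $H\times H\to k[e]$ is given by $q_\theta$.

Next, $\theta\colon H^j(E)\to H^{j-n+1}(B_1)$ is bijective for $n\leq j\leq 2n-1$. For $j=n$ and $j=2n-2$ both sides vanish. For $n<j<2n-2$ this is the bijection $H'\to H$. For $j=2n-1$ it holds because $\theta[\Omega]=f(\theta)[e]$. Since also $H^{2n}(E)=0$, the sequence gives $H^j(B_1)=0$ for $n<j\leq 2n$.

\textbf{Step 3.} Adjoin generators of degree $\geq 2n$ to $B_1$, one degree at a time, to kill its cohomology in degrees $>2n$. We get a minimal algebra $B_2$ with cohomology $k\oplus H\oplus k[e]$. This satisfies Poincar\'e duality, and $\chi(B_2)=\chi(B)$.

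The inclusion $B_1\to E$ extends to $B_2$, because $H^{>2n}(E)=0$. The resulting map $B_2\otimes\Lambda(y)\to E$ is bijective on $H^j$ for $j\leq 2n-1$, and neither side has cohomology in higher degrees. Hence it is an isomorphism. The fibre class of this presentation is $\gamma_\theta$.
\end{proof}

\begin{proposition}\label{prop-special}
If $f$ has rank at least $2$, then $H^*(B)$ is special.
\end{proposition}

\begin{proof}
We may assume that $k=\kb$. Choose $\theta$ with $f(\theta_0+t\theta)=1-t^2$, and put $T=T_\theta$. By Lemma \ref{lem-TS}, we have $S_\theta=-T$ and $T^2=1$.

Let $H=H_+\oplus H_-$ be the decomposition into eigenspaces of $T$. The two summands are $q_0$-orthogonal. Together with Lemma \ref{lem-TS}(c), this shows that $H_+\cdot H_-=0$ in $H^*(B)$, and that
\[
R_\pm=k\oplus H_\pm\oplus k[e]
\]
are subalgebras satisfying Poincar\'e duality.

\textbf{Claim:} if $a,c\in H_+$ are homogeneous and $a\notin cR_+$, then $c\in aR_+$.

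The orthogonal complement of $cR_+$ in $R_+$ is the annihilator of $c$. So there is $b\in H_+$ of degree $n-|a|$ with $bc=0$ and $q_0(a,b)\neq 0$. Choose cocycles representing $a,b,c$, and write $ab=dw$ and $bc=dw'$ in $E$. Then
\[
u=wc-(-1)^{|a|}aw'
\]
is a cocycle whose class lies in $H'$. Apply $\theta_+=\theta_0+\theta$, which kills $a$, $b$ and $c$:
\[
\theta_+(u)=q_{\theta_+}(a,b)\,c-a\,\theta_+(w')=2q_0(a,b)\,c-a\,\theta_+(w').
\]
Here $\theta_+(w')$ is a cocycle, since $\theta_+(bc)=0$. The class of the right-hand side therefore lies in $H_+$. The class of the left-hand side lies in the image of $S_{\theta_+}=1-T$, which is $H_-$. So both classes vanish, and $c\in aH^*(B)=aR_+$. This proves the claim.

Suppose that $H_+\neq 0$, and let $x\in H_+$ be a non-zero element of lowest degree. The claim gives $H_+\subset xR_+$. By induction on the degree and Poincar\'e duality, $R_+=k[x]/(x^{r+1})$ with $r\geq 2$. In particular $|x|$ is even.

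Replacing $\theta$ by $-\theta$ gives the same conclusion for $R_-$. Hence $H^*(B)$ has the first form in \eqref{special} if one of $H_\pm$ vanishes, and the second form otherwise.
\end{proof}

\section{Uniqueness of the fibre class}\label{sec-unique}

\begin{theorem}\label{thm-unique}
Let $\gamma$ and $\gamma'$ be the fibre classes of two presentations of $E$, with bases $B$ and $B'$.
\begin{enumerate}
\item[(i)] The points $[\gamma]$ and $[\gamma']$ lie in the same $\Gamma(\kb)$-orbit. Hence $B\otimes\kb\cong B'\otimes\kb$.
\item[(ii)] Either $H^*(B)$ and $H^*(B')$ are both special, or $[\gamma]$ and $[\gamma']$ lie in the same $\Gamma(k)$-orbit and $B\cong B'$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop-open}, both orbits are open in the irreducible variety $\PP(G)$, so they coincide. Together with Lemma \ref{lem-base}, this proves (i).

For (ii), we may assume by Proposition \ref{prop-special} that $f$ has rank one. Let $\theta_0$ be the fibre derivation of the first presentation, and normalise $f(\theta_0)=1$. Then $f=\ell^2$ for a linear form $\ell$ on $\Theta$ with $\ell(\theta_0)=1$.

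Lemma \ref{lem-TS}(b) gives $(T_\theta-\ell(\theta))^2=0$ for all $\theta\in\Theta\otimes\kb$. Thus $\ell(\theta)=\tr(T_\theta)/\dim H$, so $\ell$ descends to $G$. Moreover, $q_\theta$ is degenerate exactly when $\ell(\theta)=0$. It follows that the hyperplane $\ker\ell\subset G$ is $\Gamma$-invariant.

Let $U=\PP(G)\setminus\PP(\ker\ell)$, an affine space containing $[\gamma]$ and $[\gamma']$. By Proposition \ref{prop-fibre}, every $\kb$-point of $U$ is represented by a fibre class of $E\otimes\kb$. By (i), applied over $\kb$, the set $U(\kb)$ is a single orbit.

Write $\Gamma_{\kb}=W_{\kb}\rtimes L$, where $W$ is the unipotent radical of $\Gamma$ and $L$ is linearly reductive. An $L$-invariant complement to $\ker\ell$ gives a point of $U(\kb)$ fixed by $L$. Therefore $W(\kb)$ already acts transitively on $U(\kb)$. The elements of $W$ taking $[\gamma]$ to $[\gamma']$ form a torsor under a unipotent $k$-group, so one of them is defined over $k$. We conclude by Lemma \ref{lem-base}.
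\end{proof}

\subsection{Torelli theorem over $\Qb$}

We return to closed simply connected manifolds $M$ and $N$ of dimension at least $3$. The rational cohomology of $S^*M$ determines $n$. It also determines $H^j(M;\QQ)=H^j(S^*M;\QQ)$ for $j\leq n-2$, and hence $\chi(M)$.

\begin{corollary}\label{cor-torelli}
Suppose that $S^*M$ and $S^*N$ are rationally homotopy equivalent. Then the minimal models of $M$ and $N$ are isomorphic over $\Qb$. They are isomorphic over $\QQ$ unless $H^*(M;\QQ)$ and $H^*(N;\QQ)$ are both special.
\end{corollary}

\begin{proof}
Assume first that $\chi(M)=0$. Then $\pi$ has a section. By the Gysin sequence, $\pi^*$ is bijective in degrees $j\leq n-2$ and $j=n$, with inverse induced by the section. The same holds for $N$. Hence the composite
\[
M_\QQ\to(S^*M)_\QQ\simeq(S^*N)_\QQ\to N_\QQ
\]
is an isomorphism on cohomology.

If $M$ is a rational homology sphere, then so is $N$, and both have the rational homotopy type of $S^n$.

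In the remaining case $n$ is even and at least $4$, and the two bundles give two presentations of one minimal algebra over $\QQ$. Apply Theorem \ref{thm-unique}.
\end{proof}

\begin{example}\label{example}
The rational cohomology rings of $S^2\times S^2$ and $\mathbb{CP}^2\#\mathbb{CP}^2$ are $\QQ[u,v]/(u^2,v^2)$ and $\QQ[u,v]/(uv,u^2-v^2)$. They are not isomorphic over $\RR$. In both cases the two relations and the Euler class span all quadrics in $u,v$. So both cosphere bundles have the minimal model
\[
\Lambda(u,v,y_1,y_2,y_3),\qquad dy_1=u^2,\quad dy_2=uv,\quad dy_3=v^2.
\]
\end{example}

\subsection{Contact Torelli theorem}

Let $n$ be even and let $\alpha$ be a contact form on $S^*M$. Replacing $\alpha$ by $g\alpha$ multiplies $\alpha\wedge(d\alpha)^{n-1}$ by $g^n>0$. So $S^*M$ has a canonical orientation, and every contactomorphism $S^*M\to S^*N$ preserves it. Theorem \ref{intro-contact} is therefore a consequence of the following.

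\begin{theorem}\label{thm-contact}
Let $h\colon S^*M\to S^*N$ be a homotopy equivalence, which preserves the canonical orientations if $n$ is even. Then $M$ and $N$ have the same real homotopy type. They have the same rational homotopy type unless $M$ is of real quadratic type.
\end{theorem}

\begin{proof}
By Corollary \ref{cor-torelli}, we may assume that both cohomology rings are special. In particular $n$ is even and $\chi=\chi(M)=\chi(N)>0$. The minimal models are then determined by the cohomology rings, so it suffices to compare these.

Use $h$ to identify the cohomology rings and minimal models of $S^*M$ and $S^*N$, and orient $M$ and $N$. The rings $H^*(M;\QQ)$ and $H^*(N;\QQ)$ are obtained from the same non-unital algebra $H$ by adding a unit and a top class. The products into the top degree are given by the Poincar\'e pairings $q_M$ and $q_N$. So the rings are isomorphic over a field $k$ as soon as some automorphism of $H\otimes k$ takes $q_N$ to a multiple of $q_M$. Define $T\in\End(H)$ by $q_N(a,b)=q_M(a,Tb)$.

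\textbf{Step 1.} We claim that
\begin{equation}\label{quadratic}
T^2-\beta T+1=0\qquad\text{for some }\beta\in\QQ.
\end{equation}
Let $\omega$ be a cocycle representing the orientation class of $M$. In the standard model of $S^*M$ there is a generator $y_0$ with $dy_0=\chi\omega$, and $\partial_{y_0}$ induces integration along the fibres, up to a sign depending only on $n$. Put $y=y_0/\chi$ and $\theta_M=\partial_y=\chi\partial_{y_0}$. Then $q_{\theta_M}=q_M$.

Take $[\Omega]$ to be the canonical orientation class of $S^*M$. Its integral along the fibres is $\pm[\omega]$, so $f(\theta_M)=\pm\chi$, where the sign depends only on $n$. Define $\theta_N$ in the same way. As $h$ preserves $[\Omega]$, we get $f(\theta_N)=f(\theta_M)$. Now \eqref{quadratic} is Lemma \ref{lem-TS}(b) with $\theta_0=\theta_M$ and $\theta=\theta_N$.

\textbf{Step 2.} Let $H_\ZZ\subset H$ be the image of integral cohomology. Both $q_M$ and $q_N$ are unimodular on $H_\ZZ$, so $T$ preserves $H_\ZZ$.

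The integral Gysin sequences give two isomorphisms $H^n(S^*M;\ZZ)\cong\ZZ/\chi$. Under them the cup product of $S^*M$ becomes $q_M$ and $q_N$ modulo $\chi$, respectively. Hence $q_N\equiv m\,q_M\pmod\chi$ for some integer $m$, that is,
\begin{equation}\label{congruence}
T-m\in\chi\End(H_\ZZ).
\end{equation}

\textbf{Step 3.} If $T$ is a scalar, there is nothing to prove. If $H$ is generated by one element, then both cohomology rings are $\QQ[x]/(x^{r+1})$. So assume that $T$ is not a scalar and that
\[
H^*(M;\Qb)=\Qb[x,z]/(xz,\ x^r-z^s).
\]

\textbf{Case 1.} $r=s=2$. Then $H$ is two-dimensional with zero product, and \eqref{quadratic} is the characteristic equation of $T$. So $\det T=1$, and the binary forms $q_M$ and $q_N$ have the same discriminant $D$. Each is then a rational multiple of the diagonal form $\langle 1,D\rangle$ in a suitable basis. Hence the rings are isomorphic over $\QQ$.

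\textbf{Case 2.} $\max(r,s)\geq 3$. Then $|x|+|z|<n$. Suppose that $x^i,z^j\in H$ have complementary degrees, so that $i\geq 2$ or $j\geq 2$. If $i\geq 2$, then
\[
q_N(x^i,z^j)=q_N(x^{i-1},xz^j)=0,
\]
and the case $j\geq 2$ is symmetric. Moreover, $q_N(x^i,x^{r-i})$ does not depend on $i$, and likewise for $z$. Thus $T$ acts by a scalar $\lambda_1$ on the powers of $x$ and by a scalar $\lambda_2\neq\lambda_1$ on the powers of $z$.

By \eqref{quadratic} we have $\lambda_1\lambda_2=1$ and $\lambda_1+\lambda_2=\beta$. By Step 2 the $\lambda_i$ are algebraic integers, so $\beta\in\ZZ$. By \eqref{congruence}, the non-zero integer $\beta^2-4=(\lambda_1-\lambda_2)^2$ is divisible by $\chi^2$. Since $\chi=r+s\geq 5$, this forces $|\beta|>2$. Hence $\lambda_1$ and $\lambda_2$ are real and irrational, and they have the same sign.

The two eigenspaces of $T$ are therefore defined over the real quadratic field $\QQ(\lambda_1)$, and its Galois group exchanges them. It follows that $r=s\geq 3$ and that, after rescaling, $x$ and $z$ are conjugate classes defined over $\QQ(\lambda_1)$. The relation $xz=0$ is then an indefinite quadratic form which is irreducible over $\QQ$. So $M$ is of real quadratic type.

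Finally, the automorphism of $H\otimes\RR$ given by
\[
x\mapsto|\lambda_1|^{-1/r}x,\qquad z\mapsto|\lambda_2|^{-1/r}z
\]
takes $q_N$ to $\pm q_M$. Hence the rings are isomorphic over $\RR$.
\end{proof}

\begin{remark}
For $n\geq 3$, the universal cover of $S^*M$ is the cosphere bundle of the universal cover of $M$. So if two closed manifolds with finite fundamental group have contactomorphic cosphere bundles, then Theorem \ref{intro-contact} applies to their universal covers.
\end{remark}

\end{document}
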